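\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cent}[2]{{\sf C}_{#1}(#2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Short proofs of the structure theorems for $p$-groups with a small
second derived quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $G$ a finite $p$-group with $G''\neq 1$ and
$|G'/G''|=p^3$. Schneider showed that $|G'/\gamma_3(G)|=p$, that
$G''=\gamma_5(G)$, and that $G$ is a central product of a subgroup with at
most five generators and a subgroup whose derived group has order at most
$p$. We give short, self-contained proofs of these results, which need no
reduction to few generators and no changes of generating set. Hall's theorem
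that $|G''|=p$, and the two possible isomorphism types of $G'$, are obtained
as well.
\end{abstract}

\section{Introduction}\label{intro}

A non-abelian derived subgroup $G'$ of a finite $p$-group $G$ satisfies
$|G'/G''|\geq p^3$. We say that $G$ has a {\em small second derived quotient}
if $G''\neq 1$ and $|G'/G''|=p^3$. For odd $p$, P.~Hall proved that such a
group has $|G''|=p$; his result was published by
Blackburn~\cite{Blackburn87}. Schneider~\cite{Sch03} went on to describe the
structure of these groups, and the purpose of this article is to simplify the
proofs of his theorems.

Write $G_i=\gamma_i(G)$ for the terms of the lower central series. The first
theorem locates $G''$ in this series.

\begin{theorem}[{\cite[Theorem~1.1]{Sch03}}]\label{th1}
If $p$ is odd and the finite $p$-group $G$ has a small second derived
quotient, then $|G'/G_3|=p$ and $G''=G_5$.
\end{theorem}

The original proof passes to a $3$-generator subgroup and alters its
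generators, case by case, until four commutators vanish modulo higher terms.
The later proof in~\cite{Sch07}, which also covers higher derived quotients,
carries out the same normalisation in a Lie algebra. Our proof chooses no
generators. We observe that, in the Lie ring of a counterexample, the elements
of degree~1 that centralise the component of degree~3 must commute with each
other. The Leibniz rule then gives a contradiction at once.

The second theorem is a central decomposition.

\begin{theorem}[{\cite[Theorem~1.2]{Sch03}}]\label{th2}
Under the hypotheses of Theorem~{\rm\ref{th1}}, there are normal subgroups $H$
and $U$ of $G$ with $G=HU$, such that
\begin{enumerate}
\item[(i)] $H$ has a generating set of size at most $5$;
\item[(ii)] $\gamma_i(H)=G_i$ whenever $i\geq 2$;
\item[(iii)] $U'\leq G_5$;
\item[(iv)] $[H,U]=1$.
\end{enumerate}
\end{theorem}

The bound in~(i) is attained \cite[Example~4.3]{Sch03}. In~\cite{Sch03} the
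decomposition is reached from Hall's theorem and from arguments of
Blackburn~\cite{Blackburn58} by several rounds of substitutions in a
generating set, two of which branch on the parity of a chain of non-commuting
generators. Here we show that $G=\gen{A,b}$, where $A/G_5$ is the centraliser
of one element of $G/G_5$, and $|A'|\leq p$. Modulo $G_5$, the element $b$
centralises a subgroup of index at most $p^2$ in $A$. A general lemma
converts this index into four generators of $H$, and $b$ is the fifth.

Commutators are left-normed, and $x^y=y^{-1}xy=x[x,y]$, so that
\begin{equation}\label{comm}
[xy,z]=[x,z]^y[y,z]\quad\mbox{and}\quad [x,yz]=[x,z][x,y]^z.
\end{equation}
We assume only Burnside's basis theorem, the inclusions
$[G_i,G_j]\leq G_{i+j}$, and the construction of the associated Lie ring
\cite[Chapter~VIII]{HB}. This is the Lie ring $L=\bigoplus_{i\geq 1}L_i$, where
$L_i=G_i/G_{i+1}$ is written additively and
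$[xG_{i+1},yG_{j+1}]=[x,y]G_{i+j+1}$ for $x\in G_i$ and $y\in G_j$. It
satisfies $L_{i+1}=[L_i,L_1]$. We write the Jacobi identity in $L$ as
\begin{equation}\label{jacobi}
[w,[x,y]]=[w,x,y]-[w,y,x].
\end{equation}
Equivalently, $x\mapsto[x,t]$ is a derivation for each $t\in L$. Applying this
derivation twice to $[x,y]$ gives the Leibniz rule
\begin{equation}\label{leibniz}
[x,y,t,t]=[x,t,t,y]+2\,[[x,t],[y,t]]-[y,t,t,x].
\end{equation}

Several ingredients come from earlier work. The use of $L$ for
Theorem~\ref{th1} was suggested in~\cite{Sch03}, and a variant was used
in~\cite{Sch07}. The subgroups $C_i$ in the proof of Lemma~\ref{ab} correspond
to the two-step centralisers of Blackburn's theory of groups of maximal
class~\cite{Blackburn58}, and our elements $a$ and $b$ are those
of~\cite[Lemma~4.1]{Sch03}. The inclusion $[b,D]\leq G_4$ in the proof of
Lemma~\ref{A} is a form of~\cite[Lemma~4.2(iii)]{Sch03}. All of these facts
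are proved afresh below. So is Hall's theorem, although we claim no priority
for that argument. The analogous problem for nilpotent Lie algebras was
studied by Zack~\cite{Zack}; the comparisons made above concern the proofs for
groups.

Section~\ref{general} contains the general lemma, which is needed only for
Theorem~\ref{th2}. The two theorems are proved in Sections~\ref{proof1}
and~\ref{proof2}. In Section~\ref{derived} we determine $G'$ without appealing
to the list of groups of order $p^4$.

\section{A general lemma}\label{general}

The following lemma holds for every prime. The step in which a non-abelian
$2$-generator subgroup is split off is the usual one from the theory of
extraspecial groups.

\begin{lemma}\label{2k}
Let $A$ be a finite $p$-group with $|A'|\leq p$, and let $E$ be a subgroup of
index $p^k$. Then $A=W\cent EW$ for some subgroup $W$ with at most $2k$
generators.
\end{lemma}
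\begin{proof}
Choose $W$ minimal subject to $A=W\cent EW$; the group $A$ itself has this
property. Set $F=E\cap W$. As $A=WE$, we have $|W:F|=p^k$. No proper subgroup
$X$ of $W$ satisfies $W=X\cent FX$, since this would give $A=X\cent EX$.

It follows that $F\cap Z(W)$ lies in every maximal subgroup of $W$, and so in
$\Phi(W)$. It also follows that $F$ is abelian. Indeed, suppose that
$P=\gen{x,y}\leq F$ is non-abelian. Conjugacy classes of $A$ have size at most
$p$, so the proper subgroup $X=\cent WP$ has index at most $p^2$ in $W$. But
$|P:P\cap X|=|P:Z(P)|\geq p^2$, whence $W=XP=X\cent FX$, a contradiction.

Now write $W=\gen{F,g_1,\ldots,g_k}$. Since $F$ is abelian,
$F\cap Z(W)=\cent F{g_1,\ldots,g_k}$, and this has index at most $p^k$ in $F$.
Therefore $|W:\Phi(W)|\leq p^{2k}$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{proof1}

From now on $p$ is odd and $G$ is a finite $p$-group with a small second
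derived quotient. Since $1\neq G''\leq G_4$, the groups $L_2$, $L_3$, $L_4$
are non-zero, and
\begin{equation}\label{count}
|L_2|\,|L_3|\,|G_4:G''|=p^3.
\end{equation}
It is enough to show that $[L_2,L_2]=0$. For then $G''\leq G_5$,
and~\eqref{count} gives
\begin{equation}\label{orders}
|L_2|=|L_3|=|L_4|=p\quad\mbox{and}\quad G''=G_5.
\end{equation}

Suppose that $[L_2,L_2]\neq 0$. Then $L_2$ is not cyclic, so by~\eqref{count}
it is elementary abelian of order $p^2$, while $|L_3|=p$ and $G_4=G''$. Thus
$L_4=[L_2,L_2]$ has order $p$. The bracket on $L_2$ is a non-zero alternating
form on a plane, and hence is non-degenerate.

Let $C=\{x\in L_1\mid [L_3,x]=0\}$. As $|L_3|=|L_4|=p$, we have
$L_1=\gen t+C$ for some $t$. Let $x,y\in C$. By~\eqref{jacobi}, $[w,[x,y]]=0$
for all $w\in L_2$, and so $[x,y]=0$. Moreover, $[x,t,t,y]$ and $[y,t,t,x]$
lie in $[L_3,C]=0$. Hence~\eqref{leibniz} reads
$$
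2\,[[x,t],[y,t]]=0.
$$
But $[C,C]=0$ also shows that $L_2=[L_1,L_1]=[C,t]$. Since $p$ is odd, we
obtain $[L_2,L_2]=0$, a contradiction.\qed

\section{Proof of Theorem~\ref{th2}}\label{proof2}

We first choose two elements of $G$, which then stay fixed. The last assertion
of the next lemma is Hall's theorem.

\begin{lemma}\label{ab}
There are $a,b\in G$, such that
\begin{enumerate}
\item[(i)] the images of $[b,a]$, $[b,a,a]$, $[b,a,a,a]$, $[b,a,a,a,b]$
generate $L_2$, $L_3$, $L_4$, $L_5$, respectively;
\item[(ii)] $[G_2,b]\leq G_4$, $[G_3,b]\leq G_5$, and $[G_4,a]\leq G_6$.
\end{enumerate}
Moreover, $G_6=1$ and $|G_5|=p$.
\end{lemma}
\begin{proof}
As $G_2/G_3$ is cyclic, $G_2/[G_3,G_2]$ is abelian, and so
$G_5=G''=[G_3,G_2]$. Hence $L_5=[L_3,L_2]$ has order $p$. Together
with~\eqref{orders}, this shows that $C_i=\{x\in L_1\mid [L_i,x]=0\}$ has
index $p$ in $L_1$ for $i=2,3,4$.

Let $i\in\{2,3\}$ and let $w$ generate $L_i$. If $C_i=C_{i+1}$, then the right
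side of~\eqref{jacobi} is an alternating form in $x,y$ on the cyclic group
$L_1/C_i$, and so $[L_i,L_2]=0$. If $C_i\neq C_{i+1}$, then~\eqref{jacobi}
gives
\begin{equation}\label{twostep}
[[x,y],w]=[w,y,x]\neq 0\quad\mbox{for}\quad x\in C_i\setminus C_{i+1},\
y\in C_{i+1}\setminus C_i.
\end{equation}
Since $[L_2,L_2]=0$ and $[L_3,L_2]\neq 0$, we conclude that $C_2=C_3\neq C_4$.
Choose $a,b\in G$ with images $\bar a\in C_4\setminus C_3$ and
$\bar b\in C_3\setminus C_4$. Then $[\bar b,\bar a]\neq 0$ by~\eqref{twostep},
and (i) and (ii) follow from the definition of the $C_i$.

Finally, apply~\eqref{leibniz} with $x\in L_3$, $y=\bar b$, and $t=\bar a$.
Here $[x,y]=0$, $[x,t,t]=0$, and $[y,t,t,x]\in[L_3,L_3]=0$. Thus
$2\,[[x,\bar a],[\bar b,\bar a]]=0$, and so $[L_4,L_2]=0$. Therefore
$$
L_6=[L_3,L_2,L_1]\leq[L_4,L_2]+[L_3,L_3]=0,
$$
which gives $G_6=1$ and $|G_5|=|L_5|=p$.
\end{proof}

Thus $G_5$ is central in $G$, and $G_4$ commutes with $G'$ and with $a$.
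Part~(i) of the lemma also shows that
\begin{equation}\label{cents}
\{x\in G'\mid [x,a]\in G_5\}=G_4\quad\mbox{and}\quad \cent{G_4}b=G_5.
\end{equation}
Set $c=[b,a]$ and
$$
A=\{g\in G\mid [a,g]\in G_5\},\qquad E=\{g\in A\mid [b,g]\in G_5\}.
$$
These are preimages of centralisers in $G/G_5$, so they are subgroups, and
both contain $G_4$.

\begin{lemma}\label{A}
The following hold:
\begin{enumerate}
\item[(i)] $G=\gen{A,b}$;
\item[(ii)] $G_4\leq Z(A)$;
\item[(iii)] $|A:E|\leq p^2$ and $A'\leq G_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The index $|G:A|$ is the size of a conjugacy class of $G/G_5$, and so it
is at most $|G':G_5|=p^3$. By~\eqref{cents}, $A\cap G'=G_4$. Hence
$|AG':A|=p^2$ and $|G:AG'|\leq p$. The elements of $AG'$ commute with $a$
modulo $G_3$, while $b$ does not. Thus $G=\gen{A,b}G'$, and (i) follows because
$G'\leq\Phi(G)$.

(ii) Let $D$ be the kernel of the homomorphism $A\rightarrow L_2$,
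$g\mapsto[b,g]G_3$. As $a\in A\setminus D$, we have $|A:D|=p$ and
$A=\gen aD$. Let $u\in D$ and $w=[b,u]\in G_3$. Conjugation by $u$ sends $b$
to $bw$ and multiplies $a$ by a central element. So, by~\eqref{comm},
$$
c^u=[bw,a]=cv,\quad\mbox{where}\quad v=[c,w][w,a]\in G_4.
$$
Since $v$ commutes with $G'$ and with $a$, we get $[c,a]^u=[cv,a]=[c,a]$.
Hence $u$ also fixes $[c,a,a]$, and so it centralises
$G_4=\gen{[c,a,a]}G_5$. As $a$ centralises $G_4$ too, (ii) holds.

(iii) Keep $u$, $v$, $w$ as above. The element $[c,b]$ lies in $G_4$, so (ii)
and~\eqref{comm} give
$$
[c,b]=[c,b]^u=[cv,bw]=[c,b]\,[c,w]\,[v,b].
$$
Now $[v,b]=[w,a,b]$, as $[c,w]$ is central. Also $[c,w]=[w,a,b]$: this is
the identity~\eqref{jacobi} in $L_5=G_5$, because $[L_3,\bar b]=0$. Therefore
$[w,a,b]^2=1$, and so $[w,a,b]=1$. By~\eqref{cents}, first $[w,a]\in G_5$ and
then $w\in G_4$. We have shown that $[b,D]\leq G_4$.

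By (ii) and~\eqref{comm}, the map $u\mapsto[b,u]$ is thus a homomorphism from
$D$ to the abelian group $G_4$. The preimage of $G_5$ is $E$, so $|D:E|\leq p$
and $|A:E|\leq p^2$. Further, $D'$ lies in the kernel and in $A\cap G'=G_4$,
whence $D'\leq\cent{G_4}b=G_5$. Since $A=\gen aD$ and $[a,A]\leq G_5$, we
obtain $A'\leq G_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemmas~\ref{2k} and~\ref{A}(iii), $A=WV$, where $W$ has at most four
generators and $V=\cent EW$. Set
$$
H=\gen{W,b}\quad\mbox{and}\quad U=\cent Vb.
$$
Then (i) and (iv) hold, and so does (iii), as $U\leq A$.

By Lemma~\ref{A}(ii), $V$ contains $G_4$. The homomorphism
$V\rightarrow G_5$, $u\mapsto[b,u]$ has kernel $U$ and maps $G_4$ onto $G_5$,
so $V=UG_4$. Thus $G=\gen{A,b}=HUG_4$, and $G=HU$ because $G_4\leq\Phi(G)$. As
$H$ and $U$ commute, both are normal, and $G_i=\gamma_i(H)\gamma_i(U)$ for all
$i$. Since $\gamma_3(U)=1$, this gives (ii) for $i\geq 3$. In particular
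$U'\leq G_5\leq H'$, and hence $G'=H'$ as well.
\end{proof}

\section{The isomorphism type of the derived subgroup}\label{derived}

The elements $a$ and $b$ also give a quick proof of the remaining theorem
of~\cite{Sch03}.

\begin{theorem}[{\cite[Theorem~5.3]{Sch03}}]
Under the hypotheses of Theorem~{\rm\ref{th1}}, $G'$ is the direct product of
one of the two non-abelian groups of order $p^3$ and a group of order $p$.
\end{theorem}
\begin{proof}
The group $G'$ is non-abelian of order $p^4$, and $G_4$ is a central subgroup
of index $p^2$ in it, so $Z(G')=G_4$. As $G''$ is central of odd order $p$, the
map $x\mapsto x^p$ is an endomorphism of $G'$. Consequently
$$
[x^p,g]=(x^{-1}x^g)^p=[x,g]^p\quad\mbox{for all}\quad x\in G',\ g\in G.
$$
Taking $g\in G'$ shows that $x^p\in G_4$. Taking $g=a$ then shows that
$[x,a]^p=1$, so $G_3=\gen{[c,a],[c,a,a]}G_5$ has exponent $p$. Taking $g=b$ now
gives $x^p\in\cent{G_4}b=G_5$. Hence $G'/G''$ is elementary abelian.

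Let $P=\gen{c,[c,a]}$. Since $G'=PZ(G')$, we have $P'=G''$, and so $P$ is
non-abelian of order $p^3$. The element $[c,a,a]$ is central in $G'$, has order
$p$, and generates $G'$ together with $P$. Therefore
$G'=P\times\gen{[c,a,a]}$.
\end{proof}

\end{document}
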